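\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}

\title{Virtual splittings of Artin groups and quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article, we prove that, for every $n \geq 0$, an Artin group virtually splits over $\Z^n$ if and only if it is coarsely separated by a coarsely embedded copy of $\Z^n$, and we read off from the defining graph when this happens. Consequently, the whole set of ranks of virtual abelian splittings is a quasi-isometry invariant among Artin groups. Up to one explicit family of exceptions, a virtual splitting over $\Z^n$ can be replaced with a splitting of the group itself. This extends a theorem of Bensaid, Genevois, and Tessera from right-angled Artin groups to all Artin groups, and from commensurability to quasi-isometry. In full generality, we rely on the recent solution of the $K(\pi,1)$ conjecture. We also show that, for every $n \geq 1$, the invariance fails if one of the two groups is allowed to be arbitrary.
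\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
A \emph{labelled graph} is a finite non-empty simplicial graph $\Gamma$ in which every edge $\{s,t\}$ carries an integer $m_{st} \geq 2$. It defines the \emph{Artin group}
$$A(\Gamma) = \langle\, s \text{ vertex of } \Gamma \mid \underbrace{sts\cdots}_{m_{st}} = \underbrace{tst\cdots}_{m_{st}} \text{ for every edge } \{s,t\} \,\rangle,$$
and the \emph{Coxeter group} $W(\Gamma)$, obtained by adding the relations $s^2=1$. Braid groups are examples of Artin groups, and so are \emph{right-angled Artin groups}, for which all the labels are $2$. A group \emph{splits} over a subgroup if it is a non-trivial amalgamated product or an HNN extension over this subgroup, and it \emph{virtually splits} if one of its finite-index subgroups does. We address two questions. For which $n$ does $A(\Gamma)$ virtually split over $\Z^n$? And can these integers be recovered from the large-scale geometry of $A(\Gamma)$?

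\medskip \noindent
Splittings over finite and two-ended subgroups are detected geometrically by the theorems of Stallings and Papasoglu \cite{Papasoglu}, and Margolis \cite{Margolis} obtained higher-dimensional analogues under additional hypotheses. Cyclic splittings were characterised by Clay \cite{Clay} for right-angled Artin groups, and by Jones, Mangioni, and Sartori \cite{JMS} for all Artin groups. In higher rank, Groves and Hull \cite{GH} showed that a non-abelian right-angled Artin group has an abelian splitting exactly when its graph is separated by a complete subgraph, and Zaremsky \cite{Zaremsky} proved that the least size of such a subgraph is a commensurability invariant. Bensaid, Genevois, and Tessera \cite{CoarseRAAG} proved that having an abelian splitting, of unspecified rank, is a quasi-isometry invariant among right-angled Artin groups (see \cite{BS} for another proof), and they asked how a specific rank can be detected geometrically. The work closest to ours is their article \cite{Virtual}. It shows that, for a right-angled Artin group $A(\Gamma)$, splitting over $\Z^n$, virtually splitting over $\Z^n$, and having a coarsely separating \emph{subgroup} $\Z^n$ are equivalent. These properties hold exactly when $A(\Gamma) \simeq \Z^{n+1}$ or some separating complete subgraph extends to a complete subgraph on $n$ vertices.

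\medskip \noindent
In order to state our result, we need some vocabulary. Subgraphs are always induced, and we identify them with their vertex-sets. A subgraph $\Lambda$ is \emph{spherical} if $W(\Lambda)$ is finite. It is \emph{abelian} if it is complete, possibly empty, with all its labels equal to $2$, and \emph{almost abelian} if it is complete with exactly one label different from $2$. An \emph{abelian cut} is an abelian subgraph $K$ such that $\Gamma \backslash K$ has at least two connected components. For every abelian subgraph $K$, we set
$$\omega(K):= \max \{ |T| \mid T \text{ spherical},\ K \subset w W(T) w^{-1} \text{ for some } w \in W(\Gamma) \}.$$
In the right-angled case, abelianising $W(\Gamma)$ shows that $\omega(K)$ is the largest size of a complete subgraph containing $K$. Our main result is the following.

\begin{thm}\label{thm:Main}
For every labelled graph $\Gamma$ and every integer $n \geq 0$, the four conditions below are equivalent:
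\begin{itemize}
\item[(i)] $A(\Gamma)$ is coarsely separated by a family of uniformly coarsely embedded copies of $\Z^n$;
\item[(ii)] some finitely generated group quasi-isometric to $A(\Gamma)$ has a coarsely separating subgroup isomorphic to $\Z^n$;
\item[(iii)] $A(\Gamma)$ virtually splits over $\Z^n$;
\item[(iv)] $\Gamma$ has an abelian cut $K$ such that $|K| \leq n \leq \omega(K)$, or $\Gamma$ is abelian with $n+1$ vertices, or $\Gamma$ is almost abelian with $n$ or $n+1$ vertices.
\end{itemize}
When they hold, $A(\Gamma)$ itself splits over $\Z^n$, unless $\Gamma$ is almost abelian with $n$ vertices and has an odd label, in which case it does not.
\end{thm}

\noindent
The definitions involved in $(i)$ are recalled in Section~\ref{section:Coarse}. The family may consist of a single copy of $\Z^n$, and no bound is imposed on its distortion. When all the labels are $2$, condition $(iv)$ is the condition of \cite[Theorem~1.1]{Virtual}, which we therefore recover. Since $(i)$ only involves the coarse geometry of the group, we obtain:

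\begin{cor}\label{cor:QI}
If $A(\Gamma_1)$ and $A(\Gamma_2)$ are quasi-isometric Artin groups, then they virtually split over $\Z^n$ for the same values of $n$. If neither graph is almost abelian, for instance if both groups are right-angled, then they split over $\Z^n$ for the same values of $n$.
\end{cor}

\noindent
In particular, the commensurability invariant of \cite[Corollary~1.2]{Virtual} is a quasi-isometry invariant. Outside the right-angled case, the conjugation in the definition of $\omega$ matters. For instance, start from the one-skeleton of an octahedron, fix two opposite vertices $x,y$, and add two vertices $u,v$ together with the edges $\{u,v\}$, $\{v,x\}$, $\{v,y\}$. Label $\{v,x\}$ by $m \geq 3$ and all the other edges by $2$. The abelian cuts are $\{v\}$ and $\{v,y\}$, and neither lies in a triangle. If $m$ is even, the ranks of the abelian splittings are $1$ and $2$. If $m$ is odd, then $v$ is conjugate to $x$, so $\omega(\{v\})=3$ and the ranks are $1$, $2$, and $3$. Thus, the geometry of this group detects the parity of $m$.

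\medskip \noindent
By Theorem~\ref{thm:Main}, a virtual splitting over $\Z^n$ passes from any finitely generated group to any Artin group quasi-isometric to it. One may hope that it also passes in the other direction, at least if edge groups are only required to be virtually $\Z^n$. This is true for $n=0$ by Stallings' theorem, and we show that it is false in every other rank.

\begin{thm}\label{thm:Sharp}
For every $n \geq 1$, there exist a right-angled Artin group that splits over $\Z^n$ and a finitely generated group $G$ quasi-isometric to it such that $G$ does not virtually split over any subgroup that is virtually $\Z^n$. For $n \geq 3$, one can choose $G$ one-ended and torsion-free.
\end{thm}

\noindent
The proof of Theorem~\ref{thm:Main} uses the $K(\pi,1)$ conjecture, in Proposition~\ref{prop:Rank} only. This conjecture is classical for spherical \cite{Deligne}, two-dimensional, and FC-type Artin groups \cite{CD}, the latter including right-angled Artin groups, and it is known in affine type \cite{PS}. The general case is the main theorem of the recent preprint \cite{OpenAI}. Independently of that preprint, our arguments prove Theorem~\ref{thm:Main} for every Artin group satisfying the conjecture.

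\medskip \noindent
We keep the outline of \cite{Virtual}, namely we cut $\Gamma$ along abelian cuts and study the pieces separately. Two ingredients of that proof are no longer available. The first is the description of commensurators, which says nothing about a copy of $\Z^n$ that is not a subgroup. We replace it with a degree argument (Section~\ref{section:Artin}). The second is the theorem of \cite{CoarseRAAG} on separation by subsets of subexponential growth. It only covers right-angled Artin groups and, even there, it does not suffice, because a coarse copy of $\Z^n$ may grow exponentially in the ambient metric, as a horocycle does. We replace it with a probabilistic argument (Section~\ref{section:Rigid}).

\section{Artin groups}\label{section:Artin}

\noindent
Groups are identified with the vertex-sets of their Cayley graphs, and $Y^{+L}$ denotes the $L$-neighbourhood of a subset $Y$. A \emph{control} is a pair $\rho=(\rho_-,\rho_+)$ of non-decreasing functions tending to infinity, and a map $f$ is a \emph{$\rho$-coarse embedding} if $\rho_-(d(x,y)) \leq d(f(x),f(y)) \leq \rho_+(d(x,y))$ for all $x,y$. Given a subgraph $\Lambda \leq \Gamma$, we write $\langle \Lambda \rangle$ for the subgroup of $A(\Gamma)$ that it generates. The goal of this section is to prove the following statement, which explains the inequalities in Theorem~\ref{thm:Main}.

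\begin{prop}\label{prop:Rank}
Let $K \leq \Gamma$ be an abelian subgraph and $f : \Z^n \to A(\Gamma)$ a coarse embedding. If a coset of $\langle K \rangle$ lies in a neighbourhood of $f(\Z^n)$, then $|K| \leq n \leq \omega(K)$.
\end{prop}

\noindent
Taking $K = \emptyset$, one sees that $\Z^n$ coarsely embeds into $A(\Gamma)$ only if $\Gamma$ has a spherical subgraph with $n$ vertices. Here and later, we use the following facts.
\begin{itemize}
\item The natural map $A(\Lambda) \to \langle \Lambda \rangle$ is an isomorphism \cite{Lek}.
\item We write $g \mapsto \bar{g}$ for the projection $A(\Gamma) \to W(\Gamma)$. All the reduced words for an element $w \in W(\Gamma)$ represent the same element $\tau(w) \in A(\Gamma)$. If $T$ is spherical and $w_T$ is the longest element of $W(T)$, then $z_T:= \tau(w_T)^2$ is central in $\langle T \rangle$ \cite{BrS,Deligne}.
\item The universal cover $X(\Gamma)$ of the Salvetti complex \cite{Salvetti} is a regular CW-complex on which $A(\Gamma)$ acts freely and cocompactly, and its two-skeleton is the Cayley complex. It has one cell $(g,T)$ for every $g \in A(\Gamma)$ and every spherical $T$. This cell has dimension $|T|$, and its edges have the form $[x,xt]$ with $x \in g \langle T \rangle$ and $t \in T$.
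\item The complex $X(\Gamma)$ is contractible \cite[Theorem~1.1]{OpenAI}. This is the $K(\pi,1)$ conjecture.
\end{itemize}

\begin{lemma}\label{lem:Winding}
For every $s \in \Gamma$, there is a map $\varphi_s : A(\Gamma) \to \Z$ such that $\varphi_s(1)=0$ and, for all $g \in A(\Gamma)$ and $t \in \Gamma$, the difference $\varphi_s(gt)-\varphi_s(g)$ is $1$ if $\bar{g}t\bar{g}^{-1}=s$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Read from a vertex $g$, each side of the relation given by an edge $\{t,t'\}$ runs exactly once through each reflection of the dihedral group $\bar{g}W(\{t,t'\})\bar{g}^{-1}$. So the prescribed increments define a cocycle on the Cayley complex, which is simply connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Rank}.]
After a translation, the coset is $\langle K \rangle$, which we identify with $\Z^k$ where $k:=|K|$. Choose $h : \Z^k \to \Z^n$ such that $d(f(h(b)),b)$ is bounded. This is a coarse embedding, so it is Lipschitz with fibres of bounded size, and comparing growths gives $k \leq n$. For the second inequality, we may assume that $n \geq 1$. Notice that $\varphi:=(\varphi_s)_{s \in K} : A(\Gamma) \to \Z^k$ is Lipschitz and restricts to the identity on $\langle K \rangle$.

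\medskip \noindent
Being contractible and cocompact, $X(\Gamma)$ is uniformly contractible. So $f$ extends, skeleton by skeleton, to a continuous cellular map $F : \R^n \to X(\Gamma)$ sending unit cubes to uniformly bounded sets. Let $Y$ be the smallest subcomplex containing its image. For every vertex $y \in Y$, choose $G(y) \in \Z^n$ such that $f(G(y))$ is as close as possible to $y$. Extend our maps continuously to
$$G : Y \to \R^n, \qquad \varphi : Y \to \R^k, \qquad h : \R^k \to \R^n,$$
in such a way that each closed cell is sent into the convex hull of the images of its vertices. There exists $c \geq 0$ such that, for all $x \in \R^n$, $y \in Y$, and $b \in \R^k$,
\begin{equation}\label{eq:Control}
\|G(F(x))-x\| \leq c \qquad \text{and} \qquad \big( G(y)=h(b) \Rightarrow \| \varphi(y)-b\| \leq c \big).
\end{equation}
Indeed, if $G(y)=h(b)$ and if $b_0 \in \Z^k$ is nearest to $b$, then $y$ lies at bounded distance from $f(h(b_0))$, hence from $b_0$, and we have $\varphi(b_0)=b_0$.

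\medskip \noindent
Homology is taken with coefficients in $\Z/2$. Let $B \subset \R^k$ be the closed ball of radius $c+1$ centred at $p:=(1/2, \ldots, 1/2)$, and let $U \subset \R^n$ be the complement of a closed ball centred at $0$ that contains $h(B)$. Fix a large cube $Q=[-r,r]^n$, consider the cellular chain $\sigma:=F_\#[Q]$, and let $\Sigma$ and $\Sigma'$ be the unions of the closed cells of $\sigma$ and $\partial \sigma$ respectively. If $r$ is large enough, then $G$ sends the smallest subcomplex containing $F(\partial Q)$ into $U$, and \eqref{eq:Control} shows that $G \circ F$ is homotopic to the inclusion as a map $(Q,\partial Q) \to (\R^n,U)$. Hence $G(\Sigma') \subset U$, and $G$ sends $[\sigma] \in H_n(\Sigma,\Sigma')$ to the generator of $H_n(\R^n,U)$.

\medskip \noindent
Consider the maps $\Psi_0,\Psi_1,\Psi_2 : \Sigma \times B \to \R^n \times \R^k$ sending $(y,b)$ respectively to
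$$(G(y),\, b-p), \qquad (G(y)-h(b),\, b-p), \qquad (G(y)-h(b),\, \varphi(y)-p).$$
The linear homotopies from $\Psi_0$ to $\Psi_1$ and from $\Psi_1$ to $\Psi_2$ do not vanish on $\Sigma' \times B$, because $G(\Sigma') \subset U$. They do not vanish on $\Sigma \times \partial B$ either. This is clear for the first one, and it follows from \eqref{eq:Control} for the second one. By the K\"unneth formula, $\Psi_0$ sends $[\sigma] \times [B]$ to the generator of $H_{n+k}(\R^{n+k}, \R^{n+k} \backslash \{0\})$. So does $\Psi_2$, which must therefore vanish somewhere.

\medskip \noindent
Thus, $\varphi$ takes the value $p$ on some closed $n$-cell $(g,T)$. For every $s \in K$, since $1/2$ is not an integer, $\varphi_s$ cannot be constant on the vertices of this cell. Hence $s= \bar{x}t\bar{x}^{-1}$ for some $x \in g \langle T \rangle$ and $t \in T$. We conclude that $K \subset \bar{g}W(T)\bar{g}^{-1}$, and so $n=|T| \leq \omega(K)$.
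\end{proof}

\section{Abelian cuts}

\noindent
We first explain how to cut $\Gamma$ into pieces. This is a variation on the complete-cut-decompositions of \cite[Section~3]{Virtual}. For a subgraph $C \leq \Gamma$, let $\partial C$ denote the set of vertices outside $C$ that have a neighbour in $C$.

\begin{definition}
A subgraph $\Lambda \leq \Gamma$ is a \emph{block} if, for every component $C$ of $\Gamma \backslash \Lambda$, the subgraph $\partial C$ is abelian, is different from $\Lambda$, and satisfies $|\partial C| \leq |K|$ for every abelian cut $K$ of $\Lambda$.
\end{definition}

\noindent
Notice that $\Gamma$ is a block. Also, each $\partial C$ in the definition is an abelian cut of $\Gamma$, since it separates $C$ from $\Lambda \backslash \partial C$.

\begin{lemma}\label{lem:Blocks}
A block that has an abelian cut is a union of strictly smaller blocks, all containing a common abelian cut of $\Gamma$.
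\end{lemma}

\begin{proof}
Let $\Lambda$ be our block and $K$ an abelian cut of $\Lambda$ of minimal size. Let $C_1, \ldots, C_r$ be the components of $\Lambda \backslash K$, and set $\Lambda_i:=K \cup C_i$. A path that leaves $\Lambda$ at some vertex can only come back at the same vertex or at an adjacent one, so such an excursion can be deleted. Consequently, the $C_i$ lie in distinct components of $\Gamma \backslash K$, and $K$ is an abelian cut of $\Gamma$. The same argument, applied to $\Lambda_i \leq \Lambda$, shows that an abelian cut of $\Lambda_i$ is an abelian cut of $\Lambda$, and so has at least $|K|$ vertices.

\medskip \noindent
Let $C$ be a component of $\Gamma \backslash \Lambda_i$. If $C$ meets some $C_j$, then it has no neighbour in $C_i$, so $\partial C \subset K$. Otherwise, $C$ is a component of $\Gamma \backslash \Lambda$. In both cases, $\partial C$ is abelian and $|\partial C| \leq |K| < |\Lambda_i|$. Hence $\Lambda_i$ is a block.
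\end{proof}

\begin{definition}
A labelled graph is \emph{rigid} if it has no abelian cut and is neither abelian nor almost abelian.
\end{definition}

\noindent
Set $m_{st}:=\infty$ when $s \neq t$ are not adjacent. Two subgraphs $T,T'$ are \emph{orthogonal} if they are disjoint and $m_{st}=2$ for all $s \in T$, $t \in T'$. A non-empty subgraph is \emph{irreducible} if it is not the union of two non-empty orthogonal subgraphs. Following \cite{DH,JS}, let $\Gamma^\oslash$ be the graph whose vertices are the irreducible spherical subgraphs of $\Gamma$, two of them being adjacent when they are orthogonal or one is properly contained in the other. If $T$ and $T'$ are adjacent, then $z_T$ and $z_{T'}$ commute.

\begin{lemma}\label{lem:Nested}
If $\Gamma$ is rigid, then $\Gamma^\oslash$ is not complete, and $\Gamma^\oslash \backslash \mathcal{K}$ is connected for every (possibly empty) complete subgraph $\mathcal{K}$.
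\end{lemma}

\begin{proof}
Since $\Gamma$ is not abelian, there are two non-adjacent singletons in $\Gamma^\oslash$. Given $\mathcal{K}$, the subgraph $K:=\{s \in \Gamma \mid \{s\} \in \mathcal{K}\}$ is abelian, so $\Gamma \backslash K$ is connected. An irreducible subgraph with at least two vertices is not contained in $K$, so every vertex of $\Gamma^\oslash \backslash \mathcal{K}$ is equal or adjacent to a singleton outside $\mathcal{K}$. Therefore, it suffices to connect $\{s\}$ to $\{t\}$ in $\Gamma^\oslash \backslash \mathcal{K}$ for every edge $\{s,t\}$ of $\Gamma \backslash K$. If $m_{st}=2$, they are adjacent. Otherwise, both are adjacent to the vertex $\{s,t\}$, and we are done unless $\{s,t\} \in \mathcal{K}$. Call such an edge \emph{blocked}.

\medskip \noindent
Let $\{s,t\}$ be blocked. If there is another blocked edge $\{s',t'\}$, then it is orthogonal to $\{s,t\}$ and we can use the path $\{s\},\{s'\},\{t\}$. If there is none, it suffices to show that $\{s,t\}$ is not a separating edge of $\Gamma \backslash K$. Since $\{s,t\}$ is orthogonal to $K$, the subgraphs $K \cup \{s\}$ and $K \cup \{t\}$ are abelian, so they do not separate $\Gamma$. If $\{s,t\}$ were a separating edge of $\Gamma \backslash K$, this would force $\Gamma=K \cup \{s,t\}$, and $\Gamma$ would be almost abelian.
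\end{proof}

\section{Coarse separation}\label{section:Coarse}

\noindent
We use the notion of coarse separation introduced in \cite{CoarseSep}.

\begin{definition}
A family $\mathcal{Z}$ of subsets of a connected graph $X$ \emph{coarsely separates} $X$ if there is an $L \geq 0$ with the following property: for every $D \geq 0$, one can find $Z \in \mathcal{Z}$ and two vertices outside $Z^{+D}$ that lie in distinct components of $X \backslash Z^{+L}$. A subgroup $H$ is \emph{coarsely separating} if the family $\{H\}$ is.
\end{definition}

\noindent
This notion is preserved by quasi-isometries. In Theorem~\ref{thm:Main}$(i)$, the members of the family are required to be images of $\rho$-coarse embeddings of $\Z^n$ for a common control $\rho$. It will be convenient to rephrase separation in terms of colourings.

\begin{definition}
Given $Y \subset X$, a \emph{$Y$-colouring} of $X$ is a map $\varepsilon : V(X) \to \Z/2$ such that both endpoints of every bicoloured edge belong to $Y$. A subset $S \subset X$ is \emph{$\mathcal{Z}$-solid} if, for every $L \geq 0$, there exists $D \geq 0$ such that, for every $Z \in \mathcal{Z}$, every $Z^{+L}$-colouring of $X$ is constant on $S \backslash Z^{+D}$.
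\end{definition}

\noindent
The indicator function of a component of $X \backslash Z^{+L}$ is a $Z^{+(L+1)}$-colouring. So, if $X$ is $\mathcal{Z}$-solid, then it is not coarsely separated by $\mathcal{Z}$. Our next lemma is an elementary instance of coarse Alexander duality \cite{KK}; see also \cite{Patil}. We include a proof because we need uniform constants.

\begin{lemma}\label{lem:Euclid}
For every $m \geq 1$ and every control $\rho$, there exists $D \geq 0$ such that the following holds. Let $X$ be a connected graph, $Y \subset X$ a subset, and $f : \Z^m \to X$, $h : Y \to \Z^{m-1}$ two $\rho$-coarse embeddings. If $h(Y)^{+D} \neq \Z^{m-1}$, then every $Y$-colouring of $X$ is constant on $f(\Z^m) \backslash Y^{+D}$.
\end{lemma}

\begin{proof}
A $Y$-colouring pulls back under $f$ to a $Y'$-colouring of $\Z^m$, where $Y':=f^{-1}(Y^{+\rho_+(1)})$, and $Y'$ coarsely embeds into $h(Y)$ with a control depending only on $\rho$. So we may assume that $X=\Z^m$ and $f=\mathrm{id}$. If $m=1$, then $Y$ is empty and there is nothing to prove. Assume that $m \geq 2$.

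\medskip \noindent
Tile $\R^m$ by the unit cubes centred at the points of $\Z^m$, and similarly for $\R^{m-1}$. We use possibly infinite cellular chains with coefficients in $\Z/2$. Let $\alpha$ be the sum of the cubes of colour $1$. Its boundary is supported in the union $P$ of the cubes centred in $Y$. Because boxes are acyclic, one constructs by induction on the dimension:
\begin{itemize}
\item a chain map $h_\# : C_*(P) \to C_*(P')$ at bounded distance from $h$, where $P' \subset \R^{m-1}$ is a subcomplex lying in a bounded neighbourhood of $h(Y)$;
\item a chain map $g_\# : C_*(P') \to C_*(\R^m)$ at bounded distance from a coarse inverse of $h$;
\item a chain homotopy $H$ of bounded displacement between $g_\# h_\#$ and the inclusion.
\end{itemize}
All the bounds depend only on $m$ and $\rho$, and they allow us to apply these maps to infinite chains. The cycle $h_\# \partial \alpha$ is top-dimensional in $\R^{m-1}$, so it is either zero or the sum of all the cubes. If $D$ is large, the latter is excluded by our assumption. Hence $\partial \alpha= \partial H \partial \alpha$, and $\alpha + H \partial \alpha$ is in turn either zero or the sum of all the cubes of $\R^m$. As $H \partial \alpha$ is supported in a bounded neighbourhood of $Y$, the conclusion follows.
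\end{proof}

\noindent
Applying the lemma to $Y= \Z^n \times \{0,1\} \subset \Z^{n+1}$ gives a well-known fact:

\begin{cor}\label{cor:Dense}
The image of a $\rho$-coarse embedding $\Z^n \to \Z^n$ is $D$-dense for some $D$ depending only on $n$ and $\rho$. \qed
\end{cor}

\noindent
The Artin group of an edge labelled by $m \geq 3$ is isomorphic to $\langle x,y \mid x^2=y^m \rangle$ if $m$ is odd, and to $\langle x,y \mid [x^{m/2},y]=1 \rangle$ if $m$ is even. Therefore, if $\Lambda$ is almost abelian with $d$ vertices and has a label $m \geq 3$, then the centre of $A(\Lambda)$ is $\Z^{d-1}$ and
\begin{equation}\label{eq:Dihedral}
A(\Lambda)/\Z^{d-1} \simeq \left\{ \begin{array}{ll} \Z/2 \ast \Z/m & \text{if $m$ is odd,} \\ \Z/(m/2) \ast \Z & \text{if $m$ is even.} \end{array} \right.
\end{equation}
In particular, $A(\Lambda)$ is virtually $\Z^{d-1} \times \mathbb{F}$ for some non-abelian free group $\mathbb{F}$.

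\begin{cor}\label{cor:Flexible}
Let $\Lambda$ be abelian or almost abelian with $d \geq 1$ vertices. For every control $\rho$, there exists $D \geq 0$ such that, if $Y \subset A(\Lambda)$ admits a $\rho$-coarse embedding into $\Z^{d-1}$ whose image is not quasi-dense, then every $Y$-colouring of $A(\Lambda)$ is constant outside $Y^{+D}$.
\end{cor}

\begin{proof}
Any two points of $\Z^d$ or of $\Z^{d-1} \times \mathbb{F}$ lie in an isometric copy of $\Z^d$. So any two points of $A(\Lambda)$ lie in the image of a coarse embedding of $\Z^d$ with uniform control, and Lemma~\ref{lem:Euclid} applies.
\end{proof}

\section{Rigid graphs}\label{section:Rigid}

\noindent
In this section, we prove that the Artin group of a rigid graph cannot be coarsely separated by subsets that coarsely embed into a Euclidean space.

\begin{thm}\label{thm:Rigid}
Let $\Gamma$ be a rigid labelled graph, $n \geq 0$ an integer, and $\rho$ a control. There exists $D \geq 0$ such that, if $Y \subset A(\Gamma)$ admits a $\rho$-coarse embedding into $\Z^n$, then every $Y$-colouring of $A(\Gamma)$ is constant outside $Y^{+D}$.
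\end{thm}

\noindent
We will construct a random path such that two independent samples can be closed up into a loop of small area by a path that is unlikely to meet any prescribed set of moderate size. We will then cut $Y$ into pieces of moderate size, and use the random path to cancel the effect of each piece on the colouring.

\paragraph{Random products.} Let $W^\oslash$ be the right-angled Coxeter group defined by $\Gamma^\oslash$. The next lemma is a weak substitute for the generalised Tits conjecture of \cite{JS}, which we do not need.

\begin{lemma}\label{lem:Diffuse}
For every $k \geq 1$, there exists $R \geq 0$ such that the following holds. If $T_1 \cdots T_r$ is a reduced word in $W^\oslash$ with $r \geq R$, then there is a constant $c$ such that, for all $N \geq 1$ and $E \subset A(\Gamma)$,
$$\Prob \left( z_{T_1}^{j_1} \cdots z_{T_r}^{j_r} \in E \right) \leq c \left( N^{-1} + |E| N^{-k} \right),$$
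where $j_1, \ldots, j_r$ are independent and uniform in $\{1, \ldots, N\}$.
\end{lemma}

\begin{proof}
We use the generalised Burau representation \cite{Squier}, see also \cite[Section~2]{BQ}. Let $V$ be the vector space over $\R(q)$ with basis $(\alpha_s)_{s \in \Gamma}$, endowed with the symmetric bilinear form given by $B(\alpha_s,\alpha_s)=1+q^2$ and $B(\alpha_s,\alpha_t)=-2q \cos(\pi/m_{st})$ for $s \neq t$. Then $A(\Gamma)$ acts on $V$ by $s \cdot v = v - B(\alpha_s,v)\alpha_s$, and setting $q=1$ gives the geometric representation of $W(\Gamma)$. For $T \in \Gamma^\oslash$, let $V_T$ be the span of the $\alpha_s$, $s \in T$. The Gram matrix of $V_T$ is positive definite at $q=1$, so the orthogonal projection $P_T$ onto $V_T$ is well-defined and has no pole at $q=1$.

\begin{claim}\label{claim:Scalar}
There is an integer $e_T \geq 1$ such that $z_T^j$ acts as $1+(q^{e_Tj}-1)P_T$.
\end{claim}

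\noindent
The group $\langle T \rangle$ preserves $V_T$ and fixes $V_T^\perp$ pointwise. Since $z_T$ commutes with every $s \in T$, it preserves the image of $s-1$, so $\alpha_s$ is an eigenvector of $z_T$. Comparing $z_Ts \cdot \alpha_t$ with $sz_T \cdot \alpha_t$ shows that $\alpha_s$ and $\alpha_t$ have the same eigenvalue when $m_{st} \geq 3$. As $T$ is irreducible, $z_T$ acts on $V_T$ as a scalar. Each $s \in T$ has determinant $-q^2$ on $V_T$, so this scalar is a positive power of $q$ up to sign. The sign is $+$ because $\bar{z}_T=1$. This proves Claim~\ref{claim:Scalar}.

\begin{claim}\label{claim:Commute}
If $T,T' \in \Gamma^\oslash$ are distinct and non-adjacent, then $P_T$ and $P_{T'}$ do not commute.
\end{claim}

\noindent
It suffices to check this at $q=1$. Since $T'$ is irreducible and is neither contained in $T$ nor orthogonal to $T$, there is $t \in T' \backslash T$ such that $m_{st} \neq 2$ for some $s \in T$. The vector $(B(\alpha_s,\alpha_t))_{s \in T}$ is then non-positive and non-zero. The Gram matrix of $V_T$ is $2(1-J)$, where $J$ is an irreducible non-negative matrix, of spectral radius $<1$ by the Perron--Frobenius theorem. So its inverse $\frac{1}{2}\sum_{i \geq 0} J^i$ has positive entries. It follows that all the coordinates of $P_T\alpha_t$ indexed by $T$ are negative. As $T \not\subset T'$, the projection $P_T$ does not preserve $V_{T'}$. This proves Claim~\ref{claim:Commute}.

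\medskip \noindent
Set $R:=(k+1)|\Gamma^\oslash|$. Some letter $T$ occurs in our word at positions $i_1< \cdots < i_{k+1}$. Because the word is reduced, for every $a \leq k$ there is a position $i_a<l_a<i_{a+1}$ such that $T_{l_a}$ is distinct from $T$ and not adjacent to it. Expand
$$M(x_1, \ldots, x_r):= \prod_{i=1}^r \big(1+(x_i-1)P_{T_i} \big) = \sum_{I \in \mathcal{I}} M_I \prod_{i \in I} x_i,$$
where $\mathcal{I}$ is a set of subsets of $\{1, \ldots, r\}$ and the $M_I$ are non-zero matrices over $\R(q)$.

\medskip \noindent
The indicator vectors of the sets in $\mathcal{I}$ span a subspace of $\R^r$ of dimension at least $k$. Otherwise, some non-zero $\lambda \in \R^r$ supported on $\{i_1, \ldots, i_k\}$ would be orthogonal to all of them, which means that $\sum_i \lambda_i x_i \partial_i M=0$. Multiplying on the left by $M^{-1}$, we would get
$$\sum_{a=1}^k \lambda_{i_a} S_a^{-1}P_TS_a=0, \quad \text{where } S_a:= \prod_{l>i_a} \big( 1+(x_l-1)P_{T_l} \big).$$
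Let $a$ be minimal with $\lambda_{i_a} \neq 0$, and set $x_{l_a}=2$ and $x_l=1$ for $l \neq l_a$. Then $S_a=1+P_{T_{l_a}}$ and $S_b=1$ for $b>a$. So the non-zero idempotents $S_a^{-1}P_TS_a$ and $P_T$ are proportional, hence equal, which contradicts Claim~\ref{claim:Commute}.

\medskip \noindent
Thus, the linear forms $\ell_I(j):= \sum_{i \in I} e_{T_i}j_i$, $I \in \mathcal{I}$, are pairwise distinct and have rank at least $k$. In particular, the tuple $(\ell_I(j))_{I \in \mathcal{I}}$ takes any given value with probability at most $N^{-k}$. Fix a non-zero $\delta \in \R[q]$ and an integer $c_0$ such that all the $\delta M_I$ are polynomial in $q$ of degree $\leq c_0$. By Claim~\ref{claim:Scalar}, the matrix of $g:=z_{T_1}^{j_1} \cdots z_{T_r}^{j_r}$, multiplied by $\delta$, is $\sum_I q^{\ell_I(j)} \delta M_I$. Outside an event of probability $O(1/N)$, the integers $\ell_I(j)$ pairwise differ by more than $c_0$, so there is no cancellation in this sum. Then at most $2^r(c_0+1)$ powers of $q$ occur in it, and each $\ell_I(j)$ is within $c_0$ of one of their exponents. So, outside our event, $g$ determines $(\ell_I(j))_{I \in \mathcal{I}}$ up to boundedly many possibilities. The lemma follows.
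\end{proof}

\paragraph{Random paths.} From now on, $\Gamma$ is rigid and $n$ is fixed. We consider finite chains in $X(\Gamma)$ with coefficients in $\Z/2$, and all our random objects depend on a parameter $N \to \infty$.

\begin{definition}
A random $1$-chain is \emph{negligible} if it can be written as $\partial \sigma + \beta$, for random chains $\sigma$ and $\beta$ on the same probability space, so that:
\begin{itemize}
\item $\sigma$ has $O(N^2)$ cells, with a deterministic constant;
\item the probability that an edge of $\beta$ has an endpoint in $E$ tends to $0$, uniformly over the subsets $E \subset A(\Gamma)$ of size $\leq N^{3n+1}$.
\end{itemize}
\end{definition}

\noindent
A sum of two negligible chains is negligible, and so is the translate of a negligible chain by a fixed element. We agree that $[g,g]$ denotes the zero chain.

\begin{prop}\label{prop:Tails}
There is a random path $\gamma$ starting at $1$, of length at most a constant times $N$, such that, if $\gamma'$ is an independent copy of $\gamma$, then $\gamma+[1,s]+s\gamma'$ is negligible for every $s \in \Gamma \cup \{1\}$.
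\end{prop}

\begin{proof}
The \emph{wall} of an edge $\{w,wT\}$ in the Cayley graph of $W^\oslash$ is the reflection $wTw^{-1}$. Let $j$ assign to the walls independent uniform elements of $\{1, \ldots, N\}$. If $T_1 \cdots T_r$ is a reduced word for $w$, crossing the (pairwise distinct) walls $t_1, \ldots, t_r$, we set
$$\Phi_j(w):= z_{T_1}^{j(t_1)} \cdots z_{T_r}^{j(t_r)}.$$
This is well-defined, because two reduced words for $w$ differ by swaps of consecutive commuting letters, and such a swap also exchanges the corresponding walls. Fix a word for each $z_T$, and send every edge $\{w,wT\}$ with $|wT|>|w|$ to the path from $\Phi_j(w)$ to $\Phi_j(wT)$ spelled by a power of this word. We make two observations.

\medskip \noindent
First, the image under $\Phi_j$ of a fixed cycle is negligible. Indeed, a cycle is a sum of squares given by commuting generators. Such a square is sent to a loop labelled by $[z_T^a,z_{T'}^b]$ with $a,b \leq N$, which bounds $ab$ translates of a fixed filling of $[z_T,z_{T'}]$.

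\medskip \noindent
Second, let $R$ be given by Lemma~\ref{lem:Diffuse} for $k=3n+3$. Then the image of a fixed edge $\{w,wT\}$ with $|wT|>|w| \geq R$ is negligible. Indeed, it meets $E$ only if $\Phi_j(w) \in Eu^{-1}$ for one of the $O(N)$ prefixes $u$ of the word $z_T^N$. When $|E| \leq N^{3n+1}$, this has probability $O(1/N)$.

\medskip \noindent
By Lemma~\ref{lem:Nested} and \cite[Theorem~8.7.2]{Davis}, the group $W^\oslash$ is one-ended. So there is $R' \geq R$ such that any two elements of length $\geq R'$, which we call \emph{long}, are connected by a path of elements of length $\geq R$. For every $w$, fix a geodesic from $1$ to $w$ and let $\gamma(w,j)$ be its image under $\Phi_j$. By our two observations, $\gamma(w,j)+\gamma(w',j)$ is negligible whenever $w$ and $w'$ are long.

\medskip \noindent
Let $j'$ be an independent copy of $j$. Choose two distinct non-adjacent vertices $T,T' \in \Gamma^\oslash$, and set $w_1:=(TT')^{R'}$ and $w_2:=(T'T)^{R'}$. The geodesics from $1$ to $w_1$ and from $1$ to $w_2$ cross disjoint sets of walls. Let $j''$ agree with $j$ on the first set and with $j'$ on all the other walls. Then $j''$ has the same law as $j$, so
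$$\gamma(w_1,j)+\gamma(w_2,j') = \gamma(w_1,j'')+ \gamma(w_2,j'')$$
is negligible. Hence $\gamma(w,j)+\gamma(w',j')$ is negligible for all long $w,w'$. Setting $\gamma:=\gamma(w_1,j)$ and $\gamma':=\gamma(w_1,j')$, we obtain the case $s=1$.

\medskip \noindent
Finally, let $s \in \Gamma$. The link of $\{s\}$ in $\Gamma^\oslash$ is not complete, since otherwise either it would separate $\Gamma^\oslash$ or $\Gamma^\oslash$ would be complete. Choose distinct non-adjacent vertices $U,U'$ in this link and set $w:=(UU')^{R'}$. As $s$ commutes with $z_U$ and $z_{U'}$, the cycle
$$\gamma(w,j)+[1,s]+s\gamma(w,j)+\Phi_j(w)[1,s]$$
bounds a chain with $O(N)$ cells. Its last term is negligible by Lemma~\ref{lem:Diffuse}, so the sum of the other three is negligible too. We conclude by adding the negligible chains $\gamma+\gamma(w,j)$ and $s(\gamma(w,j)+\gamma')$.
\end{proof}

\paragraph{Correcting a colouring.} We now cut $Y$ along a randomly shifted grid, a standard device in the theory of metric embeddings.

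\begin{proof}[Proof of Theorem~\ref{thm:Rigid}.]
Let $h : Y \to \Z^n$ be a $\rho$-coarse embedding and $\varepsilon$ a $Y$-colouring. For every bicoloured edge $e$, let $\pi(e) \in \Z^n$ be the image under $h$ of one of its endpoints. There is a constant $c$, depending only on $\Gamma$ and $\rho$, such that $h$ is at most $c$-to-one and $\|\pi(e)-\pi(e')\|_\infty \leq c$ whenever $e,e'$ lie in a common $2$-cell. Given $Q \subset \Z^n$ and a $1$-chain $\alpha$, let $\chi_Q(\alpha) \in \Z/2$ be the parity of the number of bicoloured edges $e$ of $\alpha$ such that $\pi(e) \in Q$.

\medskip \noindent
A \emph{grid} is one of the $N^{3n}$ translates of the standard partition of $\Z^n$ into cubes of side $N^3$. A partition of $\Z^n$ \emph{cuts} a $2$-chain $\sigma$ if some cell of $\sigma$ has two bicoloured edges that $\pi$ sends to distinct parts. A cell has an even number of bicoloured edges. So, if a partition does not cut $\sigma$, then $\chi_Q(\partial \sigma)=0$ for each of its parts $Q$. Notice also that a given cell is cut by a proportion at most $nc/N^3$ of the grids.

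\medskip \noindent
For $s \in \Gamma \cup \{1\}$, write $\gamma+[1,s]+s\gamma'= \partial \sigma_s+\beta_s$ as given by Proposition~\ref{prop:Tails}. Set $\eta:=2^{-n-4}$, and say that a grid is \emph{good at $g \in A(\Gamma)$} if, for every $s$, it cuts $g\sigma_s$ with probability at most $\eta$. We fix $N$ large enough, depending only on $\Gamma$, $n$, and $\rho$, so that the following hold for every $g$.
\begin{itemize}
\item More than half of the grids are good at $g$. This is possible by Markov's inequality, since every value of $g\sigma_s$ is cut by a proportion $O(1/N)$ of the grids.
\item $\Prob(\chi_Q(g\beta_s) \neq 0) \leq \eta$ for every $s$ and every $Q$ of size $\leq N^{3n}$. This is possible since $g^{-1}h^{-1}(Q)$ has at most $cN^{3n} \leq N^{3n+1}$ elements.
\end{itemize}
Consequently, if $Q$ is a cube of a grid good at $g$, or the intersection of two such cubes, then
\begin{equation}\label{eq:Almost}
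\Prob \big( \chi_Q(g\gamma)+ \chi_Q([g,gs]) + \chi_Q(gs\gamma') \neq 0 \big) \leq 3 \eta \quad \text{for every } s \in \Gamma \cup \{1\}.
\end{equation}

\medskip \noindent
For all $g \in A(\Gamma)$ and $Q \subset \Z^n$, let $u_Q(g) \in \Z/2$ be the most likely value of $\chi_Q(g\gamma)$, say $0$ in case of a tie. For every grid $\mathcal{Q}$, set
$$\varepsilon_{\mathcal{Q}}(g):= \varepsilon(g)+ \sum_{Q \in \mathcal{Q}} u_Q(g).$$
The sum has finitely many non-zero terms because the length of $\gamma$ is bounded, say by $D$.

\begin{claim}\label{claim:Edge}
If $\mathcal{Q}$ is good at $g$, then $\varepsilon_\mathcal{Q}(g)=\varepsilon_\mathcal{Q}(gs)$ for every $s \in \Gamma$.
\end{claim}

\noindent
Let $Q \in \mathcal{Q}$. By independence, the equalities $\chi_Q(g\gamma)=u_Q(g)$ and $\chi_Q(gs\gamma')=u_Q(gs)$ hold simultaneously with probability at least $1/4>3\eta$. So \eqref{eq:Almost} gives $u_Q(g)+u_Q(gs)=\chi_Q([g,gs])$. The sum of the right-hand side over $Q \in \mathcal{Q}$ is $\varepsilon(g)+\varepsilon(gs)$, which proves Claim~\ref{claim:Edge}.

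\begin{claim}\label{claim:Grid}
If $\mathcal{Q}$ and $\mathcal{Q}'$ are good at $g$, then $\varepsilon_\mathcal{Q}(g)=\varepsilon_{\mathcal{Q}'}(g)$.
\end{claim}

\noindent
Let $Q$ be as in \eqref{eq:Almost}, and let $p \leq 1/2$ be the probability that $\chi_Q(g\gamma) \neq u_Q(g)$. The case $s=1$ of \eqref{eq:Almost} gives $p \leq 2p(1-p) \leq 3\eta$. Now, a cube $Q \in \mathcal{Q}$ meets at most $2^n$ cubes $Q' \in \mathcal{Q}'$, and $\chi_Q= \sum_{Q'} \chi_{Q \cap Q'}$. Since $3\eta(2^n+1)<1$, there is a value of $\gamma$ for which all the terms of this identity, evaluated on $g\gamma$, take their most likely values. Hence $u_Q(g)= \sum_{Q'} u_{Q \cap Q'}(g)$, and
$$\varepsilon_\mathcal{Q}(g)= \varepsilon(g)+ \sum_{Q \in \mathcal{Q},\, Q' \in \mathcal{Q}'} u_{Q \cap Q'}(g).$$
This expression is symmetric in the two grids, which proves Claim~\ref{claim:Grid}.

\medskip \noindent
So we can define $\hat{\varepsilon}(g):=\varepsilon_\mathcal{Q}(g)$, where $\mathcal{Q}$ is any grid good at $g$. Any two vertices have a good grid in common, so Claim~\ref{claim:Edge} shows that $\hat{\varepsilon}$ is constant. If $g \notin Y^{+D}$, then $g\gamma$ never contains a bicoloured edge, so $\varepsilon(g)=\hat{\varepsilon}(g)$. Thus, $\varepsilon$ is constant outside $Y^{+D}$.
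\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}

\noindent
We begin by constructing the splittings.

\begin{lemma}\label{lem:Split}
If $K$ is an abelian cut of $\Gamma$ and $|K| \leq n \leq \omega(K)$, then $A(\Gamma)$ splits over $\Z^n$.
\end{lemma}

\begin{proof}
Write $\Gamma$ as the union of two subgraphs $\Gamma_1,\Gamma_2$ that contain $K$ properly and are glued along $K$. Choose a spherical $T$ and an element $w \in W(\Gamma)$ such that $|T| \geq n$ and $K \subset wW(T)w^{-1}$. As $T$ is complete, we may assume that $T \subset \Gamma_1$. In the Bass--Serre tree of $W(\Gamma_1) \ast_{W(K)} W(\Gamma_2)$, the group $W(K)$ fixes an edge as well as the vertex $wW(\Gamma_1)$. So it fixes an edge $wuW(K)$ with $u \in W(\Gamma_1)$. Since $W(K)$ is finite, $wu$ normalises $W(K)$, whence $K \subset u^{-1}W(T)u$. So we may assume that $w \in W(\Gamma_1)$, and also that $w$ is the shortest element of $wW(T)$.

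\medskip \noindent
For $s \in K$, write $sw=wt$ with $t \in W(T) \backslash \{1\}$. Then $|w|+|t|=|wt| \leq |w|+1$, so $t \in T$ and $s\tau(w)=\tau(sw)=\tau(w)t$. Thus, $K':=\tau(w)^{-1}K\tau(w)$ is a subset of $T$. Set $k:=|K|$ and choose $K'=T_k \subset T_{k+1} \subset \cdots \subset T_n \subset T$ with $|T_i|=i$. The elements of $K'$ and $z_{T_{k+1}}, \ldots, z_{T_n}$ pairwise commute. They form a basis of a free abelian group: if $t \in T_i \backslash T_{i-1}$, then $\varphi_t$ vanishes on $\langle T_{i-1} \rangle$, but it is positive on the positive powers of $z_{T_i}$, because $w_{T_i}$ has a reduced word starting with $t$. Therefore,
$$H:= \tau(w) \langle K', z_{T_{k+1}}^2, \ldots, z_{T_n}^2 \rangle \tau(w)^{-1}$$
is isomorphic to $\Z^n$ and satisfies $\langle K \rangle \leq H \lneq \langle \Gamma_1 \rangle$. We obtain the non-trivial splitting $A(\Gamma)= \langle \Gamma_1 \rangle \ast_H ( H \ast_{\langle K \rangle} \langle \Gamma_2 \rangle )$.
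\end{proof}

\noindent
The exception in Theorem~\ref{thm:Main} comes from the following observation.

\begin{lemma}\label{lem:FreeProduct}
Let $p,q \geq 2$. If $\Z/p \ast \Z/q$ acts on a tree without inversions and with infinite cyclic edge-stabilisers, then it fixes a vertex.
\end{lemma}

\begin{proof}
The two factors fix vertices $a$ and $b$, and their non-trivial elements fix no edge. If $a \neq b$, consider the equivariant map from the Bass--Serre tree of the free product that sends the base edge onto $[a,b]$. It is locally injective, hence injective. So the edges of $[a,b]$ have trivial stabilisers, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
We first prove $(iv) \Rightarrow (iii)$ and the last assertion. Abelian cuts are dealt with by Lemma~\ref{lem:Split}, and $\Z^{n+1}$ is an HNN extension over $\Z^n$. Let $\Gamma$ be almost abelian with $d$ vertices and with a label $m \geq 3$. Pulling back the free product \eqref{eq:Dihedral} gives a splitting over $\Z^{d-1}$. Next, as in \cite[Lemma~5.2]{Virtual}, a free product $G \ast \langle y \rangle$ with $G \neq 1$ and $y$ of infinite order splits over $\Z$, as $(G \ast \langle y^2 \rangle) \ast_{\langle y^2 \rangle} \langle y \rangle$. So the finite-index subgroup $\Z^{d-1} \times \mathbb{F}$ splits over $\Z^d$, and so does $A(\Gamma)$ if $m$ is even.

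\medskip \noindent
Suppose that $m$ is odd and that $A(\Gamma)$ splits over $\Z^d$. The Bass--Serre tree is minimal, and it is not a line since $A(\Gamma)$ is not virtually polycyclic. The axis or the fixed subtree of a central element is invariant, so the centre acts trivially. Thus, $\Z/2 \ast \Z/m$ acts without a fixed vertex, and its edge-stabilisers are infinite abelian, hence infinite cyclic. This contradicts Lemma~\ref{lem:FreeProduct}.

\medskip \noindent
The edge group of a splitting is coarsely separating, so $(iii) \Rightarrow (ii)$. The inclusion of a finitely generated subgroup is a coarse embedding, so $(ii) \Rightarrow (i)$. It remains to prove $(i) \Rightarrow (iv)$. Assume that $(iv)$ fails, fix a control $\rho$, and let $\mathcal{Z}$ be the family of the images of all the $\rho$-coarse embeddings $\Z^n \to A(\Gamma)$. Our goal is to show that $A(\Gamma)$ is $\mathcal{Z}$-solid. We may assume that $\mathcal{Z}$ is non-empty.

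\medskip \noindent
Suppose first that $\Gamma$ is abelian or almost abelian, with $d$ vertices. Then $n \leq d$ by Proposition~\ref{prop:Rank}. Since $(iv)$ fails, either $n \leq d-2$, or $n=d$ and $\Gamma$ is abelian. In the first case, we apply Corollary~\ref{cor:Flexible} to the sets $Z^{+L}$, and in the second case we apply Corollary~\ref{cor:Dense}. From now on, $\Gamma$ is neither abelian nor almost abelian. By Proposition~\ref{prop:Rank}:
\begin{itemize}
\item[$(\ast)$] If $K$ is an abelian cut of $\Gamma$ and $Z \in \mathcal{Z}$, then no coset of $\langle K \rangle$ lies in a neighbourhood of $Z$.
\end{itemize}
We prove by induction on $|\Lambda|$ that $\langle \Lambda \rangle$ is $\mathcal{Z}$-solid for every block $\Lambda$. The case $\Lambda=\Gamma$ will conclude the proof. Fix $L \geq 0$, a set $Z \in \mathcal{Z}$, and a $Z^{+L}$-colouring $\varepsilon$ of $A(\Gamma)$. Below, \emph{uniform} means independent of $Z$ and $\varepsilon$. The inclusion $A(\Lambda) \to A(\Gamma)$ is a coarse embedding, so $Y:=Z^{+L} \cap \langle \Lambda \rangle$, viewed in $A(\Lambda)$, coarsely embeds into $\Z^n$ with uniform control. Moreover, $\varepsilon$ restricts to a $Y$-colouring of $A(\Lambda)$. We distinguish three cases.

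\medskip \noindent
First, assume that $\Lambda$ has an abelian cut. By Lemma~\ref{lem:Blocks}, it is a union of smaller blocks $\Lambda_i$ containing a common abelian cut $K$ of $\Gamma$. By induction, and because $\mathcal{Z}$ is invariant under translations, there is a uniform $D$ such that $\varepsilon$ is constant on $g\langle \Lambda_i \rangle \backslash Z^{+D}$ for all $g$ and $i$. Let $x_0, \ldots, x_r$ be a path in $A(\Lambda)$ whose endpoints lie outside $Z^{+D}$. By $(\ast)$, we can choose $y_l \in x_l \langle K \rangle \backslash Z^{+D}$ for every $l$, with $y_0=x_0$ and $y_r=x_r$. Then $y_l$ and $y_{l+1}$ lie in a common coset of some $\langle \Lambda_i \rangle$, so they have the same colour. Hence $\varepsilon(x_0)=\varepsilon(x_r)$, as desired. (This is the thickness argument of \cite{CoarseRAAG}.)

\medskip \noindent
Second, if $\Lambda$ is rigid, then Theorem~\ref{thm:Rigid} applies.

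\medskip \noindent
Third, assume that $\Lambda$ is abelian or almost abelian, with $d$ vertices. If $d \geq n+2$, then Corollary~\ref{cor:Flexible} applies. We cannot have $d \in \{n,n+1\}$. Indeed, as $\Lambda \neq \Gamma$, there is a component $C$ of $\Gamma \backslash \Lambda$, and the abelian cut $\partial C$ would satisfy $|\partial C| \leq d-1 \leq n \leq d \leq \omega(\partial C)$, since $\Lambda$ is spherical. So we are left with the case $d \leq n-1$.

\medskip \noindent
The group $A(\Gamma)$ is obtained from $\langle \Lambda \rangle$ by amalgamating $\langle C \cup \partial C \rangle$ along $\langle \partial C \rangle$ for every component $C$ of $\Gamma \backslash \Lambda$. Projecting the Cayley graph to the Bass--Serre tree, one sees that each component $B$ of $A(\Gamma) \backslash \langle \Lambda \rangle$ is attached to $\langle \Lambda \rangle$ along a single coset. That is, all the neighbours of $B$ in $\langle \Lambda \rangle$ belong to one coset $E_B=g \langle \partial C \rangle$ with $g \in \langle \Lambda \rangle$. The indicator function of $B$ is an $E_B^{+1}$-colouring, and $|\partial C| \leq d-1 \leq n-2$. So Lemma~\ref{lem:Euclid}, with $m=n$, provides a uniform $D_0$ such that, for every $B$, the set $Z \backslash E_B^{+D_0}$ is either contained in $B$ or disjoint from $B$.

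\medskip \noindent
By Proposition~\ref{prop:Rank}, $\Z^n$ does not coarsely embed into $A(\Lambda)$. So some point of $Z$ lies at distance $>D_0$ from $\langle \Lambda \rangle$. If $B$ is the component containing this point, then $Z \subset B \cup E_B^{+D_0}$, and so $Y \subset E_B^{+(L+D_0)}$. Consequently, a nearest-point projection
$$Y \to E_B \simeq \Z^{|\partial C|} \leq \Z^{d-1}$$
is a coarse embedding with uniform control. Its image lies in a neighbourhood of $Z$, so $(\ast)$ shows that it is not quasi-dense in $E_B$, and a fortiori not in $\Z^{d-1}$. We conclude by Corollary~\ref{cor:Flexible}.
\end{proof}

\section{Proof of Theorem~\ref{thm:Sharp}}

\noindent
We give two constructions. Both use the fact that a finitely generated virtually abelian group acting on a tree without inversions either fixes a vertex or preserves a line.

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:Sharp}.]
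By \cite{BM}, there is a simple group $S$ acting freely and cocompactly on a product $\mathcal{T}_1 \times \mathcal{T}_2$ of regular trees of finite degrees $\geq 3$, and edge-transitively on each factor. We add torsion to $S$, in the spirit of \cite{Hughes}. Make $\mathcal{T}_i$ into a tree of groups by assigning a copy of the alternating group $\mathfrak{A}_5$ to each edge, and the product of the adjacent edge groups to each vertex. Let $\Pi_i$ be its fundamental group and $\mathcal{T}_i'$ its Bass--Serre tree, which is again regular of finite degree $\geq 3$. The group $H_0:=(\Pi_1 \times \Pi_2) \rtimes S$ acts cocompactly on $\mathcal{T}_1' \times \mathcal{T}_2'$, and the stabiliser of a vertex is the product of a vertex group of $\Pi_1$ and a vertex group of $\Pi_2$.

\medskip \noindent
In a finite quotient of $H_0$, the image of $S$ is trivial. So two adjacent edge groups have the same image, which must be abelian, hence trivial. Thus, $H_0$ has no non-trivial finite quotient, and neither does $H:=H_0^n$. The group $H$ acts geometrically on a product of $2n$ trees, and is quasi-isometric to $\mathbb{F}_2^{2n}$. Let $F \leq H$ be a vertex-stabiliser. It is finite, perfect, and fixes exactly one vertex in each of the $2n$ trees. In particular, it is its own normaliser in $H$.

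\medskip \noindent
Let $G:=H \ast_F H$. This group has no proper finite-index subgroup. Two accessible groups with infinitely many ends are quasi-isometric as soon as their one-ended vertex groups have the same quasi-isometry types \cite{PW}. So $G$ is quasi-isometric to the right-angled Artin group $\mathbb{F}_2^{2n} \ast \mathbb{F}_2^{2n}$, which splits over $\Z^n$ by Lemma~\ref{lem:Split}.

\medskip \noindent
Suppose that $G$ splits over a subgroup that is virtually $\Z^n$. By Theorem~\ref{thm:Main} applied to $\mathbb{F}_2^{2n}$, the group $H$ does not split over any finitely generated virtually abelian subgroup. So the two copies of $H$ fix vertices in the tree of our splitting. These vertices are distinct, so $F$ fixes an edge, and $F$ lies in a subgroup $E$ that is virtually $\Z^n$. Now let $E$ act on the Bass--Serre tree of $H \ast_F H$, in which the fixed set of $F$ is a single edge. A perfect group preserving a line fixes it pointwise, so $E$ preserves no line. Hence $E$ fixes an endpoint of this edge, i.e.\ it lies in one of the two copies of $H$. For the same reason, $E$ fixes a vertex in each of the $2n$ trees. So $E$ is finite, a contradiction.
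\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:Sharp}.]
Let $G_1$ be the HNN extension of the additive group $\Z[i]$ whose stable letter $t$ conjugates $(2-i)x$ to $(2+i)x$ for every $x \in \Z[i]$. This group was introduced by Leary and Minasyan \cite{LM}, who showed that it is quasi-isometric to $\Z^2 \times \mathbb{F}_2$. So $G:=G_1 \times \Z^{n-3}$ is torsion-free, one-ended, and quasi-isometric to $\Z^{n-1} \times \mathbb{F}_2$, which splits over $\Z^n$. It acts on the oriented Bass--Serre tree $\mathcal{T}$ of $G_1$ with vertex-stabilisers isomorphic to $\Z^{n-1}$. Such a stabiliser acts on the five incoming and five outgoing edges through $\Z[i]/5\Z[i] \simeq \Z/5 \times \Z/5$, with one factor rotating each family.

\medskip \noindent
Let $G_0 \leq G$ have finite index. Its normal core contains $5^ab\Z[i]$ for some $a \geq 0$ and some $b$ prime to $5$. Conjugating by $t^{\pm a}$, we see that it contains both $(2 \pm i)^{2a}b\Z[i]$, and hence their sum $b\Z[i]$. So the stabiliser $L_v$ in $G_0$ of any vertex $v$ still induces $\Z/5 \times \Z/5$ on the edges at $v$.

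\medskip \noindent
Call \emph{sheet} a class of edges of $\mathcal{T}$ for the equivalence relation generated by having the same origin or the same terminus. A sheet $P$ is a $5$-regular subtree in which each vertex is a source or a sink. All its edges have the same stabiliser $F_P \simeq \Z^{n-1}$ in $G_0$, and $F_P$ fixes no other edge. The stabiliser $H_P$ of $P$ in $G_0$ contains $L_v$ for every $v \in P$, and $H_P/F_P \simeq \Z/5 \ast \Z/5$.

\medskip \noindent
Suppose that $G_0$ splits over a subgroup that is virtually $\Z^n$, with Bass--Serre tree $\mathcal{S}$. An edge-stabiliser $E$ of $\mathcal{S}$ fixes no vertex of $\mathcal{T}$, because of its rank, so it preserves a line $\ell_E \subset \mathcal{T}$. No element reflects a line, as the local actions have odd order. So every element of $E$ that fixes a vertex of $\mathcal{T}$ fixes $\ell_E$ pointwise. Since $L_v$ fixes no edge of $\mathcal{T}$, it follows that $L_v$ fixes no edge of $\mathcal{S}$. On the other hand, $L_v$ fixes a vertex of $\mathcal{S}$. Otherwise, the groups $L_v$, being abelian and pairwise commensurable, would have a common axis. This axis would be $G_0$-invariant, and $G_0$ would be virtually polycyclic. Thus, $L_v$ fixes a unique vertex $\theta(v) \in \mathcal{S}$.

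\medskip \noindent
Given a sheet $P$, the group $H_P/F_P$ acts on the non-empty subtree of $\mathcal{S}$ fixed by $F_P$. If $E$ is the stabiliser in $G_0$ of an edge of this subtree, then $F_P$ fixes $\ell_E$, so $\ell_E \subset P$ and $E \leq H_P$. Then $E/F_P$ is a two-ended subgroup of $\Z/5 \ast \Z/5$, hence infinite cyclic. By Lemma~\ref{lem:FreeProduct}, $H_P$ fixes a vertex of $\mathcal{S}$. So $\theta$ is constant on every sheet, and therefore on $\mathcal{T}$. As $\theta$ is equivariant, $G_0$ fixes a vertex of $\mathcal{S}$, a contradiction.
\end{proof}

\end{document}
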